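\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Outer commutator groups need not be residually nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Lie}{{\mathfrak L}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}

\begin{abstract}
In this paper, we study the groups $F/w(F)$, where $F$ is a non-cyclic
free group and $w$ is an outer commutator word, and show that they need
not be residually nilpotent. In fact, the transfinite lower central
series of $F/[\gamma_{6}F',F,\gamma_{21}F]$ never reaches the identity.
Moreover, for each $j$ there is an outer commutator word $w$ such that
$F/w(F)$ is not residually of nilpotent length at most $j$. In the
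opposite direction, we prove that $F/[\gamma_{n}F,\gamma_{m}F]$ is
residually nilpotent with torsion-free lower central factors for all
$m$ and $n$.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

By classical theorems of Magnus and Witt, a free group $F$ is residually
nilpotent and the factors of its lower central series
$(\gamma_{n}F)_{n \geq 1}$ are torsion-free. Both properties are shared
by the free soluble groups and, more generally, by the free
polynilpotent groups; this is due to Gruenberg \cite{Gru} and Shmel'kin
\cite{Sh}. The latter groups have the form $F/w(F)$, where $w$ is an
outer commutator word, i.e.\ a word obtained by bracketing distinct
variables. We refer to any group of that form as an outer commutator
group. The two properties cannot be expected for arbitrary laws, which
may involve powers. An outer commutator law, however, is multilinear and
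the free Lie rings of the variety that it defines are graded, and hence
residually nilpotent. One is thus led to the following question, which
we believe goes back to P.\ Hall:
\begin{center}
{\em Is every outer commutator group residually nilpotent?}
\end{center}

The answer is known to be affirmative for several words that are not
polynilpotent. Ridley \cite{Ri} dealt with the free centre-by-metabelian
group $F/[F'',F]$ of rank two, Hurley \cite{Hu} with the groups
$F/[\gamma_{n}F,\gamma_{m}F]$ for $m<n \leq 2m$ and Groves \cite{Gro}
with the groups $F/[\gamma_{j}F,\gamma_{i}F,\gamma_{k}F]$ and
$F/[\gamma_{j}F,\gamma_{i}F,\gamma_{k}F,\gamma_{l}F]$ for certain ranges
of the indices. The corresponding questions about torsion have long been
known to have a negative answer. Ridley found elements of order $2$ in
the lower central factors of $F/[F'',F]$ and C.K.\ Gupta \cite{Gu} found
such elements in the group itself, when the rank is at least $4$. For
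the torsion of the groups $F/[\gamma_{k}F',F]$, we refer to
\cite{St,JS}. Torsion is by itself no obstruction to residual nilpotence
and, as far as we know, the question above has remained open.

We show in this paper that its answer is negative. More precisely, if
$F$ is not cyclic, then the outer commutator group
\[ \Gamma = F/[\gamma_{6}F',F,\gamma_{21}F] \]
has a non-trivial abelian normal subgroup $N$ with $[N,\Gamma]=N$
(Theorem 3.1). Like the words considered by Hurley and Groves, the word
that defines $\Gamma$ is a left normed commutator of lower central
words. The proof combines two observations. First of all, for any normal
subgroups $A,B$ of $F$, the subgroup $(A \cap B)/[A,B]$ of $F/[A,B]$ is
a module over $F/AB$. In this way, a single outer commutator law detects
the group defined by two such laws. Secondly, a comparison of the Lie
powers of $F'/F''$ with its tensor powers, carried out on the level of
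graded Lie rings, shows that the two laws $A=[\gamma_{6}F',F]$ and
$B=\gamma_{21}F$ force a central element of order $6$ in $F/AB$. The
same ideas show that the answer remains negative if nilpotent groups are
replaced by groups of any bounded nilpotent length (Theorem 4.4). On the
other hand, we remove the restriction $n \leq 2m$ from Hurley's theorem
(Theorem 5.2), so that no commutator of two lower central words gives a
counterexample.

Our arguments rely on several known ideas. The relation between the
module $(A \cap B)/[A,B]$ and the residual nilpotence of $F/[A,B]$ was
studied by Mikhailov and Passi \cite{MP}, whereas the effect of elements
of coprime orders on the powers of an augmentation ideal is classical
(cf.\ \cite{Pa}). The use of tensor powers of the relation module in the
study of $\gamma_{k}R/[\gamma_{k}R,F]$ goes back to Baumslag, Strebel
and Thomson \cite{BST}. Torsion in the Lie rings that occur in Section 2
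was found by Drensky \cite{Dr} for prime $k$, and their quotients of
derived length $3$ were studied by Alexandrou and St\"{o}hr \cite{AS}.
We prove directly the statement that we need.

The paper is organized in five Sections. In Section 1, we fix the
notation and compare an outer commutator subgroup with the corresponding
ideal of the free Lie ring. In Section 2, we construct torsion in the
lower central factors of $F/[\gamma_{k}F',F]$, and in Section 3 we
obtain the counterexample. Section 4 reduces finitely many outer
commutator laws to a single one and contains the result on nilpotent
length. The last Section is devoted to the groups
$F/[\gamma_{n}F,\gamma_{m}F]$.

\section{Outer commutator words and their leading terms}

We write $a^{b}=b^{-1}ab$ and $[a,b]=a^{-1}a^{b}$. Longer commutators of
elements, subgroups or ideals are left normed and all modules are right
modules. A single variable is an outer commutator word; if $u,v$ are
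outer commutator words in disjoint sets of variables, then so is
$[u,v]$. The corresponding verbal subgroups of a group $H$ satisfy the
equality $[u,v](H)=[u(H),v(H)]$. Hence, the subgroups $w(H)$ are
precisely those that can be obtained from $H$ by repeatedly forming
commutator subgroups; we call them the outer commutator subgroups of
$H$. The same recursion defines an ideal $w(L)$ in any Lie ring $L$.

For a free abelian group $V$, we denote by
$\Lie V = \bigoplus_{k \geq 1} \Lie_{k}V$ the free Lie ring on $V$,
viewed inside the tensor ring of $V$. We shall use the following
standard facts (cf.\ \cite[Chapter II]{Bo} and \cite[Chapter 5]{MKS}).

(a) The subgroup $\Lie_{k}V$ is a direct summand of $V^{\otimes k}$. For
any prime $p$, the reduction of $\Lie V$ modulo $p$ is the free Lie
algebra on $V/pV$, whose enveloping algebra is the tensor algebra of
$V/pV$.

(b) The Dynkin map $V^{\otimes k} \longrightarrow \Lie_{k}V$, which is
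given by
$v_{1} \otimes \cdots \otimes v_{k} \mapsto [v_{1}, \ldots ,v_{k}]$,
restricts to multiplication by $k$ on $\Lie_{k}V$.

(c) (Lazard elimination) Let $T$ be a subset of a set $S$. Then, the
free Lie ring on $S$ is the direct sum of the free Lie ring on $T$ and
an ideal, which is freely generated as a Lie ring by the elements
$[s,t_{1}, \ldots ,t_{i}]$, where $s \in S \setminus T$, $i \geq 0$ and
$t_{1}, \ldots ,t_{i} \in T$.

Let $F$ be the free group on a finite set $S$. Then,
$L = \bigoplus_{j \geq 1} L_{j}$, where
$L_{j}=\gamma_{j}F/\gamma_{j+1}F$, is the free Lie ring on $S$. For a
normal subgroup $A$ of $F$, we denote by $\gr_{j}A$ the image of
$A \cap \gamma_{j}F$ in $L_{j}$ and let $\gr A = \bigoplus_{j} \gr_{j}A$.
The $j$-th lower central factor of $F/A$ is then $L_{j}/\gr_{j}A$.

\begin{Lemma}
For any outer commutator word $w$, we have $w(L) \subseteq \gr w(F)$. If
the additive group of $L/w(L)$ is torsion-free, then $w(L) = \gr w(F)$.
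\end{Lemma}

\begin{proof}
The inclusion follows by induction on $w$, since
$[\gr A,\gr B] \subseteq \gr [A,B]$. We now embed $F$ into the ring of
non-commutative power series on $S$ over $\Q$, by letting
$s \mapsto \exp s$. If $f \in \gamma_{j}F$, then $\log f$ has no terms
of degree $<j$ and its term of degree $j$ is the class of $f$ in
$L_{j}$. If ${\mathfrak a},{\mathfrak b}$ are closed ideals of the
completion of $L \otimes \Q$, then the Baker-Campbell-Hausdorff formula
shows that $\exp {\mathfrak a}$ and $\exp {\mathfrak b}$ are groups and
$[\exp {\mathfrak a},\exp {\mathfrak b}] \subseteq
 \exp \overline{[{\mathfrak a},{\mathfrak b}]}$.
By induction on $w$, it follows that $\log w(F)$ lies in the closure of
the graded ideal $w(L) \otimes \Q$. Therefore, $\gr w(F)$ is contained
in $L \cap (w(L) \otimes \Q)$, which is equal to $w(L)$ if $L/w(L)$ is
torsion-free.
\end{proof}

We now allow $S$ to be infinite and consider a normal subgroup $R$ of
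$F$ with quotient $G=F/R$. The relation module $R_{ab}=R/R'$ is a
$\Z G$-module by conjugation; we write $\bar{r}$ for the class of
$r \in R$. For any $s \in S$, the Fox derivative
$D_{s} : F \longrightarrow \Z G$ is the unique map with
\[ D_{s}(fh) = D_{s}(f)h+D_{s}(h) , \]
which maps $s$ onto $1$ and the other elements of $S$ onto $0$. It
induces a $\Z G$-linear map $R_{ab} \longrightarrow \Z G$. By Magnus'
embedding theorem \cite{Ma}, no non-zero element of $R_{ab}$ is
annihilated by all of these maps.

\begin{Lemma}
Let $p,q$ be distinct primes and $g$ an element of order $pq$ in a group
$G$. Then, the element $\epsilon = (g^{p}-1)(g^{q}-1) \in \Z G$ is
non-zero and $\epsilon \in \epsilon (g-1) \Z [g]$.
\end{Lemma}

\begin{proof}
The coefficient of $1$ in $\epsilon = 1+g^{p+q}-g^{p}-g^{q}$ is positive
and hence $\epsilon \neq 0$. The elements $\sum_{i=0}^{q-1}g^{pi}$ and
$\sum_{i=0}^{p-1}g^{qi}$ annihilate $\epsilon$ and have augmentation $q$
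and $p$ respectively. Hence, $\epsilon$ is annihilated by an element
$\mu \in \Z [g]$ of augmentation $1$. Then,
$\epsilon = \epsilon (1-\mu)$ and $1-\mu \in (g-1)\Z [g]$.
\end{proof}

\section{Lie powers and torsion in the lower central factors}

Throughout this Section, $F$ is the free group and $L$ the free Lie ring
on two generators $x,y$, whereas $k \geq 2$ is a fixed integer. Applying
Lazard elimination twice, we see that $L'=[L,L]$ is the free Lie ring on
the elements $[y,x,x, \ldots ,x,y, \ldots ,y]$, where $[y,x]$ is
followed by $i \geq 0$ copies of $x$ and $j \geq 0$ copies of $y$. We
denote by $X$ and $Y$ the operators induced by the derivations
$[\,\cdot\,,x]$ and $[\,\cdot\,,y]$. They commute on $V=L'/L''$, which is
a free $\Z [X,Y]$-module on the class $v$ of $[y,x]$. The
$\Z [X,Y]$-module
\[ M = \gamma_{k}L'/\gamma_{k+1}L' \]
is identified with $\Lie_{k}V \subseteq V^{\otimes k}$, where $X$ and
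$Y$ act on the tensor ring of $V$ as derivations. All these modules are
graded by the degree in $x,y$, so that $v$ has degree $2$.

We may identify $V^{\otimes k}$ with the polynomial ring
$\Z [X_{1},Y_{1}, \ldots ,X_{k},Y_{k}]$, in such a way that $X$ and $Y$
act as multiplication by $\sum_{i}X_{i}$ and $\sum_{i}Y_{i}$. In
particular, $V^{\otimes k}$ is a free $\Z [X,Y]$-module and $X$ acts
injectively on $(V/pV)^{\otimes k}$ for all primes $p$.

We consider the Koszul complex
\[ C : \quad 0 \longrightarrow M
   \stackrel{\partial_{2}}{\longrightarrow} M \oplus M
   \stackrel{\partial_{1}}{\longrightarrow} M \longrightarrow 0 , \]
where $\partial_{2}(c)=(cY,-cX)$ and $\partial_{1}(a,b)=aX+bY$. We raise
the degrees in $C_{i}$ by $i$, so that the differentials preserve
degrees. In each degree, $C$ is then a complex of finitely generated
free abelian groups. We note that
\[ H_{0}(C) = \gamma_{k}L'/[\gamma_{k}L',L] . \]

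\begin{Lemma}
We have $H_{1}(C)=0$. For any prime $p$, the graded group $H_{1}(C/pC)$
is isomorphic with the subgroup of those elements of $H_{0}(C)$ that are
annihilated by $p$.
\end{Lemma}

\begin{proof}
The Dynkin map commutes with $X$ and $Y$. Hence, $M \otimes \Q$ is a
direct summand of the free $\Q [X,Y]$-module $V^{\otimes k} \otimes \Q$
and $H_{1}(C)$ is a torsion group. For any prime $p$, the module $M/pM$
embeds into $(V/pV)^{\otimes k}$, where $X$ acts injectively; therefore,
$H_{2}(C/pC)=0$. The universal coefficient theorem now shows that
$H_{1}(C)$ has no $p$-torsion. It follows that $H_{1}(C)=0$, and a
second application of that theorem gives an isomorphism
$H_{1}(C/pC) \simeq \operatorname{Tor}(H_{0}(C),\Z /p\Z)$.
\end{proof}

\begin{Proposition}
Let $p<k$ be a prime divisor of $k$ and $n>2k$ a multiple of $p$. Then,
$\gamma_{k}L'/[\gamma_{k}L',L]$ has an element of order $p$ in degree
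$n+2$.
\end{Proposition}

\begin{proof}
We let $l=k/p \geq 2$ and $i=(n-2k)/p \geq 1$, and consider the element
\[ u = [vX^{i},v, \ldots ,v] \in \Lie_{l}(V/pV) . \]
It has degree $2l+i=n/p$ and is non-zero, since $vX^{i}$ and $v$ are
distinct elements of a basis of $V/pV$. Its $p$-th power $z=u^{p}$ in
the tensor algebra is an element of $(V/pV)^{\otimes k}$ of degree $n$.
In view of the Poincar\'{e}-Birkhoff-Witt theorem, $z$ does not belong
to $M/pM = \Lie_{k}(V/pV)$.

On the other hand, let $\lambda$ and $\rho$ denote left and right
multiplication by $u$. These operators commute and hence
$(\rho - \lambda)^{p-1} = \sum_{j=0}^{p-1} \lambda^{j} \rho^{p-1-j}$ in
characteristic $p$. Therefore,
\[ zX = \sum_{j=0}^{p-1} u^{j}(uX)u^{p-1-j}
      = [uX,\underbrace{u, \ldots ,u}_{p-1}] \in M/pM \]
and, similarly, $zY \in M/pM$. It follows that $(zY,-zX)$ is a $1$-cycle
of $C/pC$ of degree $n+2$. If it were the boundary of an element
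$c \in M/pM$, then the injectivity of $X$ on $(V/pV)^{\otimes k}$ would
give $z=c \in M/pM$, which is not the case. Hence, $H_{1}(C/pC)$ is
non-zero in degree $n+2$ and Lemma 2.1 applies.
\end{proof}

The vanishing of $H_{1}(C)$ also allows us to pass from the Lie ring to
the group.

\begin{Lemma}
We have $\gr [\gamma_{k}F',F] = [\gamma_{k}L',L]$.
\end{Lemma}

\begin{proof}
We let $K=\gamma_{k}F'$ and $K^{+}=\gamma_{k+1}F'$. Since $L'$ is a free
Lie ring, the groups $L/\gamma_{k}L'$ and $L/\gamma_{k+1}L'$ are
torsion-free. Thus, Lemma 1.1 shows that $\gr K = \gamma_{k}L'$ and
$\gr K^{+} = \gamma_{k+1}L'$, and also that
$[\gamma_{k}L',L] \subseteq \gr [K,F]$.

In order to prove the reverse inclusion, we fix an element
$f \in [K,F] \cap \gamma_{d}F$. Since $K/K^{+}$ is a module over the
abelian group $F/F'$, there are $a,b \in K$ with
\begin{equation}
 f \equiv [a,x][b,y] \pmod{K^{+}} .
\end{equation}
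Assume that $a,b \in \gamma_{j}F$ for some $j<d-1$ and let
$\alpha , \beta$ be their classes in the component of degree $j$ of $M$.
The element $[a,x][b,y]f^{-1}$ lies in $K^{+} \cap \gamma_{j+1}F$ and
$f \in \gamma_{j+2}F$; hence, $\alpha X + \beta Y = 0$. By Lemma 2.1,
the pair $(\alpha , \beta)$ is the boundary of the class of an element
$c \in K \cap \gamma_{j-1}F$. We replace $a$ by $a[c,y]^{-1}$ and $b$ by
$b[c,x]$. This does not affect (1), since the actions of $x$ and $y$ on
$K/K^{+}$ commute. The classes of the new elements in $L_{j}$ lie in
$\gr_{j}K^{+}$. Multiplying them by suitable elements of $K^{+}$, we may
therefore arrange that $a,b \in \gamma_{j+1}F$.

After finitely many steps, we obtain (1) with $a,b \in \gamma_{d-1}F$.
The class of $f$ in $L_{d}$ then lies in
$[\gamma_{k}L',L] + \gamma_{k+1}L' = [\gamma_{k}L',L]$.
\end{proof}

\begin{Corollary}
Let $p,q$ be distinct prime divisors of $k$ and $n>2k$ a multiple of
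$pq$. Then, there is an element $t \in \gamma_{n+2}F$, whose image in
the group
\[ G = F/[\gamma_{k}F',F] \, \gamma_{n+3}F \]
is central and has order $pq$.
\end{Corollary}

\begin{proof}
The subgroup $\gamma_{n+2}G$ is central. By Lemma 2.3, it is isomorphic
with the component of degree $n+2$ of $L/[\gamma_{k}L',L]$, which has
elements of orders $p$ and $q$ by Proposition 2.2.
\end{proof}

\section{The counterexample}

The central element of Corollary 2.4 leads directly to our main result.
The group mentioned in the Introduction corresponds to the values $k=6$
and $n=18$; it is defined by an outer commutator word in $34$ variables.

\begin{Theorem}
Let $k$ be a positive integer which is divisible by two distinct primes
$p,q$ and $n>2k$ a multiple of $pq$. Then, for any non-cyclic free group
$F$, the outer commutator group
\[ \Gamma = F/[\gamma_{k}F',F,\gamma_{n+3}F] \]
has a non-trivial abelian normal subgroup $N$ with $[N,\Gamma]=N$. In
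particular, all terms of the transfinite lower central series of
$\Gamma$ are non-trivial and $\Gamma$ is not residually nilpotent.
\end{Theorem}

\begin{proof}
We let $A=[\gamma_{k}F',F]$, $B=\gamma_{n+3}F$, $R=AB$ and $G=F/R$, so
that $\Gamma = F/[A,B]$. Since $[A \cap B,R] \subseteq [A,B]$, the group
\[ P = (A \cap B)/[A,B] \]
is an abelian normal subgroup of $\Gamma$ and conjugation makes it a
$\Z G$-module.

We assume at first that $F$ is free on $x,y$. Let $t \in \gamma_{n+2}F$
be the element of Corollary 2.4, $g$ its image in $G$ and
$\epsilon = (g^{p}-1)(g^{q}-1)$. Since $\epsilon$ is central in $\Z G$,
the subgroup $N=P\epsilon$ is a submodule of $P$, i.e.\ a normal
subgroup of $\Gamma$. Lemma 1.2 shows that $N(g-1)=N$ and hence
$[N,\Gamma]=N$. It remains to prove that $N \neq 0$.

Since $[A,B] \subseteq R'$, the inclusion of $A \cap B$ into $R$ induces
a $\Z G$-linear map $P \longrightarrow R_{ab}$. Both $R$ and $t$ are
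contained in $F'$. Therefore, for any $r \in R$ we have
\[ [r,\underbrace{t, \ldots ,t}_{n+2}] \in \gamma_{n+3}F' \subseteq
   \gamma_{k+1}F' \cap \gamma_{n+3}F \subseteq A \cap B . \]
It follows that the image of $P$ contains $R_{ab}(g-1)^{n+2}$. The image
of $N$ thus contains $R_{ab}(g-1)^{n+2}\epsilon$, which is equal to
$R_{ab}\epsilon$ by Lemma 1.2. Hence, it suffices to show that
$R_{ab}\epsilon \neq 0$.

Since $g$ is central, we have $[t,f] \in R$ for all $f \in F$. Applying
the Fox derivative $D=D_{y}$ to the equality $tf=ft[t,f]$, we obtain
\[ D([t,f]) = D(t)(f-1)-D(f)(g-1) \in \Z G . \]
If $R_{ab}\epsilon = 0$, then the cases $f=x$ and $f=y$ give
\[ D(t)\epsilon (x-1) = 0 \quad \mbox{and} \quad
   D(t)\epsilon (y-1) = \epsilon (g-1) . \]
The image of $x$ in $G$ has infinite order and hence $x-1$ is not a zero
divisor in $\Z G$. Thus, the first equality implies that
$D(t)\epsilon = 0$ and then the second one implies that
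$\epsilon (g-1)=0$. This contradicts Lemma 1.2 and completes the proof
in rank two.

In general, the group $\Gamma_{2}$ that corresponds to a free factor of
rank two of $F$ is a retract of $\Gamma$. The non-trivial subgroup
$N_{2} \subseteq \Gamma_{2}$ constructed above is contained in $P$, so
that its normal closure $N$ in $\Gamma$ is abelian. The normal subgroup
$[N,\Gamma]$ contains $[N_{2},\Gamma_{2}]=N_{2}$ and is therefore equal
to $N$.
\end{proof}

\noindent
{\bf Remarks 3.2.}
(i) Johnson and St\"{o}hr \cite{JS} have proved that
$F/[\gamma_{k}F',F]$ is torsion-free if $k$ is divisible by two distinct
primes. The torsion used above thus appears only in the nilpotent
quotients of that group.

(ii) In the notation of Section 2, multiplication by $k$ on $H_{0}(C)$
factors through the torsion-free group
$V^{\otimes k}/(V^{\otimes k}X+V^{\otimes k}Y)$. Hence, the torsion of
$H_{0}(C)$ is annihilated by $k$; this is why our argument excludes the
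prime powers.

\section{Quotients of bounded nilpotent length}

In this Section, $F$ is the free group on a countably infinite set $S$,
unless otherwise specified. We denote by ${\mathcal P}$ the set of all
products $w_{1}(F) \cdots w_{s}(F)$, where $s \geq 1$ and the $w_{i}$'s
are outer commutator words. The members of ${\mathcal P}$ are verbal
subgroups with soluble quotient. Since $[A,BC]=[A,B][A,C]$ for normal
subgroups $A,B,C$, the set ${\mathcal P}$ is closed under the formation
of products and commutators.

\begin{Lemma}
Let $R$ be a verbal subgroup of $F$, $G=F/R$ and $S_{0}, \ldots ,S_{l}$
pairwise disjoint subsets of $S$. Assume that $r \in R \setminus R'$ is
a word in $S_{0}$ and that $\alpha_{i} \in \Z G$ is a non-zero linear
combination of words in $S_{i}$ for $i=1, \ldots ,l$. Then,
$\bar{r}\alpha_{1} \cdots \alpha_{l} \neq 0 \in R_{ab}$.
\end{Lemma}

\begin{proof}
There is a Fox derivative $\alpha_{0}=D_{s}(r) \neq 0$; it is a linear
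combination of words in $S_{0}$. Since $R$ is verbal, there is an
endomorphism $\pi_{i}$ of $G$ that fixes the generators in $S_{i}$ and
kills the remaining ones. The homomorphism
$(\pi_{0}, \ldots ,\pi_{l}) : G \longrightarrow G^{l+1}$ maps the
product $\alpha_{0}\alpha_{1} \cdots \alpha_{l}$ onto the non-zero
element $\alpha_{0} \otimes \cdots \otimes \alpha_{l}$ of
$(\Z G)^{\otimes (l+1)}$. Hence, $D_{s}$ does not annihilate
$\bar{r}\alpha_{1} \cdots \alpha_{l}$.
\end{proof}

\begin{Proposition}
Let ${\mathfrak X}$ be a class of groups which is closed under
homomorphic images. If $F/R$ is not residually in ${\mathfrak X}$ for
some $R \in {\mathcal P}$, then $F/w(F)$ is not residually in
${\mathfrak X}$ for some outer commutator word $w$.
\end{Proposition}

\begin{proof}
We choose such a subgroup $R=w_{1}(F) \cdots w_{s}(F)$ with $s$ minimal
and assume that $s>1$. We let $A=w_{1}(F)$ and
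$B=w_{2}(F) \cdots w_{s}(F)$. The subgroup $[A,B]$ is a product of $s-1$
outer commutator subgroups. Hence, we shall reach a contradiction by
showing that $F/[A,B]$ is not residually in ${\mathfrak X}$.

If $A \subseteq R'$, then the soluble group $R/B$ is perfect and hence
$R=B$, contrary to the minimality of $s$. In the same way, we see that
$B \not\subseteq R'$. Let $u \in F \setminus R$ be an element which has
trivial image in all ${\mathfrak X}$-quotients of $F/R$. Renaming
variables, we may choose $a \in A \setminus R'$ and
$b \in B \setminus R'$, so that $a$, $b$ and $u$ are words in pairwise
disjoint subsets of $S$. We also choose $z \in S$ with
$D_{z}(a) \neq 0 \in \Z [F/R]$.

Let $\theta$ be the endomorphism of $F$ that maps $z$ onto $zb$ and
fixes the other generators. It preserves $A$ and induces the identity on
$F/B$; therefore, $c=a^{-1}\theta (a) \in A \cap B$. The map
$F \longrightarrow R_{ab}$ that sends $f$ to the class of
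$f^{-1}\theta (f)$ is a derivation, which agrees with
$f \mapsto \bar{b}D_{z}(f)$ on $S$. Thus, $\bar{c}=\bar{b}D_{z}(a)$ and
the class of $[c,u]$ in $R_{ab}$ is $\bar{b}D_{z}(a)(u-1)$. This class
is non-zero by Lemma 4.1. In particular, $[c,u] \notin [A,B]$.

Now let $K \supseteq [A,B]$ be a normal subgroup of $F$ with
$F/K \in {\mathfrak X}$. Then, $F/RK \in {\mathfrak X}$ and hence
$u \in RK$. It follows that $[c,u] \in [A \cap B,R]K = K$. Therefore,
$[c,u]$ has trivial image in all ${\mathfrak X}$-quotients of $F/[A,B]$.
\end{proof}

Let ${\mathfrak N}^{j}$ be the class of groups of nilpotent length at
most $j$, i.e.\ of those groups that have a series of normal subgroups
of length $j$ with nilpotent factors. It is closed under subgroups and
homomorphic images; the class ${\mathfrak N}^{0}$ consists of the
trivial groups. For any group $H$, we let
\[ \Theta (H) = [\gamma_{6}H',H] \, \gamma_{21}H . \]

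\begin{Lemma}
Let $U \in {\mathcal P}$ and $R=\Theta (U)$. If $F/U$ is not residually
in ${\mathfrak N}^{j}$, then $F/R'$ is not residually in
${\mathfrak N}^{j+1}$.
\end{Lemma}

\begin{proof}
We fix an element $u \in F \setminus U$ with trivial image in all
${\mathfrak N}^{j}$-quotients of $F/U$. Let $E$ be the subgroup
generated by two elements of $S$ that do not occur in $u$. Since $U$ is
verbal, we see by killing these two generators that $u \notin EU$. The
group $E \cap U$ is a non-trivial normal subgroup of $E$ and hence it is
free of rank at least two. Let $a,b$ be two elements of a basis of it.

The group $U_{ab}$ is the first homology group of the Cayley graph of
$F/U$ with respect to $S$. We consider the subgraph formed by the edges
that are labelled by the two generators of $E$. The classes of $a,b$ are
part of a basis of the first homology group of its component through
$1$. The classes of $a^{u},b^{u}$ have the same property for its
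component through $u^{-1}$, which is a different one. Since the first
homology group of a subgraph is a direct summand of that of the graph,
these four classes are part of a basis of $U_{ab}$. Let $F_{2}$ be the
free group on $x,y$. As $U$ is free, there is a homomorphism
$\phi : U \longrightarrow F_{2}$ with
\[ \phi (a) \equiv x , \quad \phi (b) \equiv y , \quad
   \phi (a^{u}) \equiv \phi (b^{u}) \equiv 1 \pmod{F_{2}'} . \]

By Corollary 2.4, there is a word $t=t(x,y) \in \gamma_{20}F_{2}$, whose
image $g$ in $F_{2}/\Theta (F_{2})$ has order $6$. We let
\[ h = [t(a,b),u] = t(a,b)^{-1}t(a^{u},b^{u}) . \]
Both factors on the right are central in $U/R$ and have order dividing
$6$ there. The value of $t$ at a pair of elements of $F_{2}$ depends,
modulo $\gamma_{21}F_{2}$, only on their classes modulo $F_{2}'$. Hence,
the map $U/R \longrightarrow F_{2}/\Theta (F_{2})$ induced by $\phi$
sends $h$ to $g^{-1}$. We conclude that $h$ has order exactly $6$ in
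$F/R$.

We let $\epsilon = (h^{2}-1)(h^{3}-1) \in \Z [F/R]$ and choose a word
$r \in R \setminus R'$ in generators that do not occur in $h$. By Lemmas
1.2 and 4.1, the subgroup $N=\bar{r}\epsilon \Z [h]$ of $R/R'$ is
non-trivial and $[N,h]=N$. We shall prove that $N$ has trivial image in
any ${\mathfrak N}^{j+1}$-quotient $H$ of $F/R'$.

Let $Q$ be a nilpotent normal subgroup of $H$ with
$H/Q \in {\mathfrak N}^{j}$. The image of $R$ in $H$ is an abelian
normal subgroup; by Fitting's theorem, we may assume that it is
contained in $Q$. If $K \supseteq R$ is the inverse image of $Q$ in $F$,
then $F/UK \in {\mathfrak N}^{j}$ and hence $u \in UK$. Since $t(a,b)$
is central in $U/R$, it follows that $h \in K$. Thus, both $N$ and $h$
are mapped into the nilpotent group $Q$ and the equality $[N,h]=N$
forces the image of $N$ to be trivial.
\end{proof}

\begin{Theorem}
For any $j \geq 1$ there is an outer commutator word $w$, such that
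$F/w(F)$ is not residually of nilpotent length at most $j$, whenever $F$
is a non-cyclic free group.
\end{Theorem}

\begin{proof}
We begin with the case where $F$ has countably infinite rank. The group
$F/F'$ is not residually in ${\mathfrak N}^{0}$ and
$\Theta (U)' \in {\mathcal P}$ for all $U \in {\mathcal P}$. Using Lemma
4.3 and induction on $j$, we obtain a subgroup $R \in {\mathcal P}$,
such that $F/R$ is not residually in ${\mathfrak N}^{j}$. Proposition
4.2 then provides an outer commutator word $w_{0}$, such that
$F/w_{0}(F)$ is not residually in ${\mathfrak N}^{j}$.

Let $w$ be obtained from $w_{0}$ by replacing each variable with a
commutator of two new variables. If $F$ is any non-cyclic free group,
then $w(F)=w_{0}(F')$ and $F'$ is free of infinite rank. Hence, $F/w(F)$
contains a copy of the group constructed in the previous paragraph and
the result follows.
\end{proof}

\section{The groups $F/[\gamma_{n}F,\gamma_{m}F]$}

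We finally show that a commutator of two lower central words has neither
of the pathologies encountered in Sections 2 and 3. As before, we begin
with the Lie ring.

\begin{Lemma}
Let $L$ be a free Lie ring of finite rank. Then, the additive group of
$L/[\gamma_{n}L,\gamma_{m}L]$ is torsion-free for all $n \geq m \geq 1$.
\end{Lemma}

\begin{proof}
Eliminating one at a time the free generators of degree $<m$, in order
of increasing degree, we see that $E=\gamma_{m}L$ is the free Lie ring
on a set $S$ of homogeneous elements. Since $\gamma_{n}L$ is an ideal,
the Jacobi identity shows that
$[\gamma_{n}L,E] = \sum_{s \in S} [\gamma_{n}L,s]$. We fix a degree $d$
and let $T$ be the finite set of those elements of $S$ whose degree is
$\leq d-n$. Then, the groups $[\gamma_{n}L,E]$ and
$[E,T]=\sum_{t \in T}[E,t]$ have the same component in degree $d$. It is
therefore enough to prove that $E/[E,T]$ is torsion-free.

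Let $E_{0}$ be the free Lie ring and $\Lambda$ the free associative ring
on $T$. By Lazard elimination, there is a decomposition of
$\Lambda$-modules
\[ E = E_{0} \oplus \bigoplus_{k \geq 1} \Lie_{k}V , \]
where $V$ is the free $\Lambda$-module on $S \setminus T$ and the
elements of $T$ act on $\Lie V$ as derivations. The group
$E_{0}/[E_{0},T]$ is free abelian on $T$. For a $\Lambda$-module $M$, we
consider the map
\[ \delta_{M} : M^{T} \longrightarrow M , \qquad
   (a_{t})_{t} \mapsto {\textstyle \sum_{t}} \, a_{t}t . \]
It remains to show that $\delta_{M}$ has a torsion-free cokernel when
$M=\Lie_{k}V$. As $M$ is a free abelian group, this will follow if
$\delta_{M/pM}$ is injective for all primes $p$.

The algebra $\Lambda /p\Lambda$ is a Hopf algebra, in which the elements
of $T$ are primitive. The tensor product of a free module with any
module over it is free; hence, $W=(V/pV)^{\otimes k}$ is free. Since the
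augmentation ideal of $\Lambda /p\Lambda$ is free on $T$ as a left
ideal, the map $\delta_{W}$ is injective. The map $\delta_{M/pM}$ is a
restriction of $\delta_{W}$ and hence it is injective as well.
\end{proof}

\begin{Theorem}
Let $F$ be a free group and $m,n \geq 1$. Then, the group
$\Gamma = F/[\gamma_{n}F,\gamma_{m}F]$ is residually nilpotent and its
lower central factors are torsion-free.
\end{Theorem}

\begin{proof}
Any element of $\Gamma$ lies in a retract that corresponds to a finitely
generated free factor of $F$. We may therefore assume that $F$ has
finite rank, and also that $n \geq m$. The assertion about the lower
central factors then follows from Lemmas 1.1 and 5.1.

We let $E=\gamma_{m}F$, $R=\gamma_{n}F$ and
$N=\bigcap_{j} \gamma_{j}\Gamma$. The group $F/R$ is nilpotent and the
free polynilpotent group $F/E'$ is residually nilpotent \cite{Gru}.
Hence, $N$ is contained in $(R \cap E')/[R,E]$, which is identified with
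$H_{2}(E/R,\Z)$ by Hopf's formula. The group $E/R$ has a finite central
series on whose factors $F$ acts trivially, and hence $F$ acts
nilpotently on its homology groups (cf.\ \cite{HMR}). Thus, if $\Delta$
is the augmentation ideal of $\Z [F/E]$, then $N\Delta^{i}=0$ for some
$i$.

On the other hand, $M=R/[R,E]$ is a finitely generated $\Z [F/E]$-module
and $\gamma_{n+j}\Gamma = M\Delta^{j}$ for all $j \geq 0$. The
augmentation ideal of a finitely generated nilpotent group has the
Artin-Rees property (cf.\ \cite[Chapter 11]{Ps}), so that
$N \cap M\Delta^{j} \subseteq N\Delta$ for some $j$. It follows that
$N=N\Delta$ and hence $N=N\Delta^{i}=0$.
\end{proof}

\noindent
{\bf Remarks 5.3.}
(i) The word that defines $F/[\gamma_{6}F',F,\gamma_{21}F]$ is a left
normed commutator of eight lower central words. By Theorem 5.2, any
counterexample of this form involves at least three of them. We do not
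know the least possible number.

(ii) Our results do not decide whether all outer commutator groups are
residually finite. Proposition 4.2 shows that a variety defined by
finitely many outer commutator laws, whose free groups are not all
residually finite, would be enough to give a negative answer. If the
answer is affirmative, then Theorem 4.4 shows that the nilpotent length
of the finite quotients required cannot be bounded independently of the
word.

\end{document}
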